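\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\proofof}[1]{\bigskip\noindent\textbf{Proof of #1}\par\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large Markov type inequalities and the CLT for additive functionals of Markov chains}

\bigskip

Abstract
\end{center}

We determine the stationary ergodic Markov chains for which the size of the partial sums decides the central limit theorem. Every centered square integrable additive functional either satisfies the $\sqrt n$-CLT or escapes to infinity at the scale $\sqrt n$ if and only if the transition operator satisfies a weak form of Ball's Markov type inequality. The inequality itself is necessary and sufficient for the Kipnis--Varadhan CLT with its usual variance. A third inequality is necessary and sufficient for the boundedness of $E(S_n^2)/n$ to imply the CLT without a random centering. No reversibility, irreducibility or mixing is assumed. We deduce that the sector condition is necessary for infinite systems of independent copies of a chain, though not in general, and that a trivial two-sided tail sigma field is not sufficient.

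\section{Introduction}

For sums $S_n$ of centered i.i.d.\ variables there are only two possibilities at the scale $\sqrt n$. Either $S_n/\sqrt n$ is asymptotically normal, or $|S_n|/\sqrt n\to\infty$ in probability. Additive functionals of stationary Markov chains can behave in other ways. Even the condition
\begin{equation}
\sup_{n\ge1}\frac{E(S_n^2)}{n}<\infty \label{var}
\end{equation}
does not imply the central limit theorem (CLT). General results, such as those of Gordin and Lifshits (1978) and Maxwell and Woodroofe (2000), therefore put projective conditions on the functional.

For two large classes of chains no such condition is needed. Kipnis and Varadhan (1986) showed that (\ref{var}) suffices for reversible chains. Varadhan (1995) extended their theorem to processes satisfying a sector condition; see Cuny and Lin (2016) for discrete time. Weaker sufficient conditions, for functionals with finite $H_{-1}$ norm, were found by Sethuraman, Varadhan and Yau (2000) and by Horv\'ath, T\'oth and Vet\H{o} (2012). The second class consists of the aperiodic Harris chains, for which Chen (1999) showed that stochastic boundedness of $S_n/\sqrt n$ suffices. Brown, Rosenthal and Zhou (2026) recently characterized the CLT for such chains through the Poisson equation. They deduced that (\ref{var}) is also necessary when the Harris chain is reversible and the functional is square integrable. Neither class contains the other, and they have been treated by different methods.

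Motivated by the theorems of Kipnis--Varadhan and Chen, Peligrad (2020) studied (\ref{var}) for a general totally ergodic chain and proved the CLT for $S_n-E(S_n|\xi_0,\xi_n)$. She also argued for conditions which, like $S_n$ itself, do not depend on the direction of time. The question left open is for which chains the CLT holds for $S_n$ with no random centering. Triviality of the two-sided tail sigma field was stated as a sufficient condition in Peligrad (2022), but we shall see that it is not one. A different question, namely when \emph{all} square integrable functionals satisfy the CLT, is studied by Cuny and Lin (2026).

We give necessary and sufficient conditions. They compare the Dirichlet forms of $P^n$ and of $P$, where $P$ is the transition operator, and they are invariant under time reversal. The strongest is
\[
E\big(g(\xi_n)-g(\xi_0)\big)^2\le Cn\,E\big(g(\xi_1)-g(\xi_0)\big)^2 .
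\]
Ball (1992) used this inequality, with a reversible chain and $g$ taking values in a metric space, to define the Markov type of the space. Here $g$ is real and the inequality is a condition on the chain. We prove that it is equivalent to the Kipnis--Varadhan CLT. A weak form of it is equivalent to the alternative which holds for i.i.d.\ sums. The weak form holds in both classes above, so it gives a common proof of the two theorems and a common formula for the variance. The main step is to show that concentration of $S_n$ along any sequence of times, however sparse, forces stochastic boundedness of $S_n/\sqrt n$ at all times.

Section 2 contains the statements and their applications to several classes of chains. All proofs are in Section 3.

\section{Results}

Let $(\xi_n)_{n\in\mathbb Z}$ be a stationary Markov chain on a standard Borel space $\mathcal X$, with transition operator $P$ and marginal law $\mu$. We always assume ergodicity, that is, $Pg=g$ only for constant $g$. Functions are real unless stated otherwise. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for $\mathbb L^2$ norms and inner products, and $\Rightarrow$ for convergence in distribution. For $f$ in the space $\mathbb L_0^2(\mu)$ of centered square integrable functions, put
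\[
S_n=S_n(f)=\sum\nolimits_{i=0}^{n-1}f(\xi_i).
\]
We say that $f$ \emph{satisfies the CLT} if $S_n/\sqrt n\Rightarrow N(0,\sigma^2)$ for some $0\le\sigma^2<\infty$.

For $g\in\mathbb L^2(\mu)$ define
\[
\cE_n(g)=\tfrac12E|g(\xi_n)-g(\xi_0)|^2=\langle g,(I-P^n)g\rangle,
\]
and let $\cE=\cE_1$ and $\cE_*(g)=\sup_{m\ge1}\cE_m(g)/m$. The first expression for $\cE_n(g)$ is also used for complex and vector valued $g$. We consider three conditions, each required for all $n\ge1$ and all bounded $g$:
\begin{align}
\cE_n(g)&\le Cn\,\cE(g), \tag{M}\\
\cE_n(g)&\le C_\varepsilon n\,\cE(g)+\varepsilon\|g\|_\infty^2, \tag{W}\\
\cE_n(g)&\le C_\varepsilon n\,\cE(g)+\varepsilon\|g\|_\infty^2+\varepsilon n\,\cE_*(g). \tag{W$^*$}
\end{align}
In (M) we ask for one finite constant $C$, and the inequality then extends to $\mathbb L^2(\mu)$. In (W) and (W$^*$) we ask for a finite $C_\varepsilon$ for every $\varepsilon>0$. Thus (M) implies (W), and (W) implies (W$^*$). The form of (W) is borrowed from the weak Poincar\'e inequality of R\"ockner and Wang (2001).

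When $f=(I-P)g$ with $g\in\mathbb L^2(\mu)$, the CLT holds with variance $\|g\|^2-\|Pg\|^2$ (Gordin and Lifshits, 1978). Such functions are dense in $\mathbb L_0^2(\mu)$, so for any $f\in\mathbb L_0^2(\mu)$ we may define
\begin{equation}
\sigma^2(f)=\lim_{\delta\downarrow0}\ \inf\big\{\|g\|^2-\|Pg\|^2:\ \|f-(I-P)g\|\le\delta\big\}\in[0,\infty]. \label{sigma}
\end{equation}

\subsection{Central limit theorem}

Our main result is the following.

\begin{theorem}
\label{ThW}The following are equivalent.

(a) The chain satisfies (W).

(b) For every $f\in\mathbb L_0^2(\mu)$, either $f$ satisfies the CLT or $|S_n|/\sqrt n\to\infty$ in probability.

(c) For every $f\in\mathbb L_0^2(\mu)$, the sequence $E\cos(S_n/\sqrt n)$ converges.

\noindent Suppose that they hold. If $\sigma^2(f)<\infty$, there is a martingale $(M_n)$ with stationary ergodic square integrable differences such that $(S_n-M_n)/\sqrt n\to0$ in probability, and
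\[
\frac{S_n}{\sqrt n}\Rightarrow N(0,\sigma^2(f)).
\]
If $\sigma^2(f)=\infty$, then for every $K>0$
\begin{equation}
\sup_{x\in\mathbb R}\mathbb P(|S_n-x|\le K\sqrt n)\to0. \label{escape}
\end{equation}
\end{theorem}

In particular, under (W) the CLT holds as soon as $S_n/\sqrt n$ is stochastically bounded along one subsequence. The next theorem identifies the chains for which the limiting variance is the traditional one.

\begin{theorem}
\label{ThM}The following are equivalent.

(a) The chain satisfies (M).

(b) For every $f\in\mathbb L_0^2(\mu)$ satisfying (\ref{var}), $E(S_n^2)/n$ converges.

(c) For every $f\in\mathbb L_0^2(\mu)$ satisfying (\ref{var}), $E(S_n^2)/n$ has a limit $\sigma^2$ and $S_n/\sqrt n\Rightarrow N(0,\sigma^2)$.

(d) For every $f\in\mathbb L_0^2(\mu)$, $E(S_n^2)/n\to\sigma^2(f)$ in $[0,\infty]$.

\noindent If they hold, then $f\in\mathbb L_0^2(\mu)$ satisfies the CLT if and only if it satisfies (\ref{var}).
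\end{theorem}

Statement (b) involves only second moments, yet it implies Gaussian limits. Finally, we characterize the chains for which (\ref{var}) gives the CLT without a random centering.

\begin{theorem}
\label{ThB}The following are equivalent.

(a) The chain satisfies (W$^*$).

(b) For every $f\in\mathbb L_0^2(\mu)$ satisfying (\ref{var}), $S_n/\sqrt n$ converges in distribution.

(c) Every $f\in\mathbb L_0^2(\mu)$ satisfying (\ref{var}) satisfies the CLT.
\end{theorem}

\begin{remark}
These theorems concern the stationary chain and square integrable $f$. They make no assertion about the functional or the quenched CLT. We show below that (W) does not imply (M). We do not decide whether (W$^*$) implies (W).
\end{remark}

\subsection{Harris chains and the sector condition}

The \emph{sector condition} requires a constant $K$ such that, for all $g,h\in\mathbb L^2(\mu)$,
\begin{equation}
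|\langle(I-P)g,h\rangle|\le K\,\cE(g)^{1/2}\cE(h)^{1/2}. \tag{S}
\end{equation}
Reversible chains satisfy it with $K=1$.

\begin{proposition}
\label{classes}(i) Harris recurrent chains and strongly mixing chains satisfy (W).

(ii) Condition (S) implies (M).

(iii) There is an irreducible chain on a countable set which satisfies (W) but not (M).

(iv) There is an irreducible chain on a countable set which satisfies (M) but not (S).
\end{proposition}

By (i), Theorem \ref{ThW} contains Chen's theorem for square integrable functionals. It also covers the absolutely regular and the interlaced mixing chains treated by Peligrad (2020). By (ii) and (iv), Theorem \ref{ThM} applies to a class strictly larger than the one defined by the sector condition. Part (ii) and Theorems \ref{ThW} and \ref{ThM} also give a strong converse to the theorems of Kipnis and Varadhan (1986) and Varadhan (1995).

\begin{corollary}
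Let the chain be reversible, or satisfy (S). If $f\in\mathbb L_0^2(\mu)$ does not satisfy (\ref{var}), then (\ref{escape}) holds.
\end{corollary}

For reversible aperiodic Harris chains, Brown, Rosenthal and Zhou (2026) proved in this situation that $S_n/\sqrt n$ is not stochastically bounded.

\subsection{Systems of independent chains}

Although (S) is not necessary in general, it becomes necessary when infinitely many copies of a chain run side by side.

\begin{theorem}
\label{ThProd}Let $Q=P^{\otimes\mathbb N}$ be the transition operator of a sequence of independent copies of the chain, and assume that $Q$ is ergodic. Then (S), (M), (W) and (W$^*$) are equivalent for $Q$. In particular, if $P$ does not satisfy (S), then $Q$ has an additive functional which satisfies (\ref{var}) and for which $S_n/\sqrt n$ has no limit in distribution.
\end{theorem}

A product chain also shows that a trivial two-sided tail sigma field
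\[
\mathcal T=\bigcap\nolimits_{n\ge1}\sigma(\xi_j,\ |j|\ge n)
\]
does not remove the need for a random centering.

\begin{proposition}
\label{tail}There are a stationary Markov chain on a compact metric space, with $\mathcal T$ trivial, and a bounded centered function $f$, such that $\sup_nE(S_n^4)/n^2<\infty$ and $S_n/\sqrt n$ does not converge in distribution.
\end{proposition}

This contradicts Theorems 1 and 2 of Peligrad (2022) as they are stated there. Their proof treats as equal the copies of the chain given by Skorohod's representation, whereas these copies only converge. The results of Peligrad (2020) are not affected.

\subsection{Random walks along orbits}

Let a group $\Gamma$ act ergodically on $(\mathcal X,\mu)$ by measure preserving maps. Let $p$ be a probability on $\Gamma$ whose support is finite and generates $\Gamma$, and put $Pg(x)=\sum_ap(a)g(ax)$. Random walks in random scenery are examples. Call $p$ \emph{centered} if $\sum_ap(a)\chi(a)=0$ for every homomorphism $\chi:\Gamma\to\mathbb R$.

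\begin{proposition}
\label{groups}If $p$ is centered, then (S) holds. If $\Gamma$ is amenable and acts freely, then each of (S), (M), (W) and (W$^*$) is equivalent to $p$ being centered.
\end{proposition}

This parallels a theorem of Dungey (2007), who showed that on an amenable group centering is equivalent to analyticity of the convolution operator.

Our last example verifies (W) without using either mixing or a sector condition. Let $(T_z)_{z\in\mathbb Z^d}$ be an ergodic measure preserving action on $(\mathcal X,\mu)$, and let $Pg(x)=\sum_{|e|=1}p_e(x)g(T_ex)$. Assume that $P$ preserves $\mu$ and that $p_e(x)+p_{-e}(T_ex)\ge c>0$. The chain is the environment seen from a doubly stochastic random walk $(Y_n)$ on $\mathbb Z^d$, so that $\xi_n=T_{Y_n}\xi_0$. See Kozma and T\'oth (2017) for this model in continuous time.

\begin{proposition}
\label{env}If $Y_n/\sqrt n$ is stochastically bounded, then (W) holds.
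\end{proposition}

\section{Proofs}

For $g\in\mathbb L^2(\mu)$ write $\Delta_ng=g(\xi_n)-g(\xi_0)$ and
\[
d(g)=g(\xi_1)-Pg(\xi_0),\qquad M_n(g)=\sum\nolimits_{i=1}^n\big(g(\xi_i)-Pg(\xi_{i-1})\big).
\]
Then $\|d(g)\|^2=\|g\|^2-\|Pg\|^2$, $\|M_n(g)\|=\sqrt n\,\|d(g)\|$, and
\begin{gather}
S_n((I-P)g)=M_n(g)-\Delta_ng, \label{dec}\\
2\cE(g)=\|d(g)\|^2+\|(I-P)g\|^2, \label{pyth}\\
\|\Delta_ng\|\le\min\big(n\sqrt{2\cE(g)},\,2\|g\|\big). \label{triv}
\end{gather}
We shall use ergodicity in the following form. If the functions $h_n$ are uniformly bounded and $\|(I-P)h_n\|\to0$, then
\begin{equation}
E\big[Y(h_n(\xi_0)-\mu(h_n))\big]\to0\quad\text{for every integrable }Y. \label{erg}
\end{equation}
Indeed, every weak limit point of $h_n-\mu(h_n)$ in $\mathbb L^2(\mu)$ is invariant and centered, hence zero. This proves (\ref{erg}) for square integrable $Y$, and truncation gives the general case.

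Theorems \ref{ThW}--\ref{ThB} rest on five lemmas. The first extends our conditions to unbounded and vector valued functions, with constants independent of the dimension.

\begin{lemma}
\label{gauss}Assume (W), and let $H:\mathcal X\to\mathbb R^N$ be square integrable. Then for every $\varepsilon>0$
\begin{equation}
E\big(1\wedge|\Delta_nH|^2\big)\le3C_\varepsilon n\,\cE(H)+6\varepsilon. \label{vec}
\end{equation}
Under (W$^*$) the same holds for $N=1$, with $6\varepsilon n\,\cE_*(H)$ added on the right.
\end{lemma}

\noindent\textbf{Proof.} For $y\in\mathbb R^N$ apply (W) to $\cos(y\cdot H)$ and $\sin(y\cdot H)$ and add. We get
\[
E\big(1-\cos(y\cdot\Delta_nH)\big)\le C_\varepsilon n\,\cE(y\cdot H)+2\varepsilon.
\]
Integrate in $y$ with respect to the standard Gaussian law, and use $1-e^{-x/2}\ge(1\wedge x)/3$ for $x\ge0$. Under (W$^*$) the displayed inequality has the additional term $2\varepsilon ny^2\cE_*(H)$. $\square$

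\medskip

Thus under (W) the left side of (\ref{vec}) is at most $\omega(n\cE(H))$, where $\omega(x)=\inf_{\varepsilon>0}(3C_\varepsilon x+6\varepsilon)$. The function $\omega$ is nondecreasing and tends to $0$ as $x\downarrow0$.

The second lemma is a martingale approximation obtained from approximate solutions of the Poisson equation; compare Section 2 of Cuny and Lin (2026).

\begin{lemma}
\label{mart}Let $g_k\in\mathbb L^2(\mu)$ satisfy $(I-P)g_k\to f$ and $d(g_k)\to d$ in $\mathbb L^2$. Let $M_n=\lim_kM_n(g_k)$. Then $(S_n-M_n)/\sqrt n\to0$

(i) in $\mathbb L^2$, if (M) holds;

(ii) in probability, if (W) holds;

(iii) in probability, if (W$^*$) holds and $\sup_k\cE_*(g_k)<\infty$.

\noindent In each case $S_n/\sqrt n\Rightarrow N(0,\|d\|^2)$.
\end{lemma}

\noindent\textbf{Proof.} By (\ref{pyth}), $e_k=\sup_{l\ge k}\cE(g_l-g_k)\to0$. By (\ref{dec}), for fixed $n$ and $k$,
\[
R_{n,k}:=\frac{S_n-M_n+\Delta_ng_k}{\sqrt n}=\lim_{l\to\infty}\frac{\Delta_n(g_k-g_l)}{\sqrt n}\quad\text{in }\mathbb L^2.
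\]
In case (i) this gives $E(R_{n,k}^2)\le2Ce_k$. In the other cases we apply Lemma \ref{gauss} to $H=(g_k-g_l)/\sqrt n$ and obtain
\[
\sup\nolimits_nE(1\wedge R_{n,k}^2)\le3C_\varepsilon e_k+6\varepsilon(1+B),
\]
with $B=0$ in case (ii) and $B=4\sup_k\cE_*(g_k)$ in case (iii). For fixed $k$ we have $\|\Delta_ng_k\|/\sqrt n\to0$. Now let $n\to\infty$, then $k\to\infty$, and then $\varepsilon\to0$. The last assertion follows from the CLT for martingales with stationary ergodic square integrable differences (Billingsley, 1961). $\square$

\medskip

The next two lemmas use conditional characteristic functions. Given $f$, $\tau>0$ and $n$, put
\begin{equation}
t=\tau/\sqrt n,\qquad v_j(x)=E(e^{itS_j}|\xi_0=x). \label{vj}
\end{equation}
Then $v_0=1$, $v_{j+1}=e^{itf}Pv_j$, $|v_j|\le1$, and $\|v_j\|$ is nonincreasing in $j$. Brown, Rosenthal and Zhou (2026) used averages of these functions to solve the Poisson equation for Harris chains. Lemma \ref{tight} uses the same device, with weak compactness in place of recurrence, and holds for every ergodic chain.

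\begin{lemma}
\label{tight}If $f\in\mathbb L_0^2(\mu)$ and $S_n/\sqrt n$ is stochastically bounded, then $\sigma^2(f)<\infty$.
\end{lemma}

\noindent\textbf{Proof.} Choose $\tau$ so small that $E\cos(\tau S_j/\sqrt n)\ge1/2$ whenever $j\le n$. Put $u_n=n^{-1}\sum_{j=0}^{n-1}v_j$. Then $|u_n|\le1$, $\mu(\operatorname{Re}u_n)\ge1/2$, and
\[
e^{itf}Pu_n=u_n+\rho_n,\qquad|\rho_n|=|v_n-1|/n\le2/n.
\]
It follows that
\[
\|u_n\|^2-\|Pu_n\|^2\le4/n,\qquad(I-P)u_n=(1-e^{-itf})u_n-e^{-itf}\rho_n.
\]
Let $g_n=t^{-1}\operatorname{Im}u_n$. Then $\|d(g_n)\|\le2/\tau$. Since $(1-e^{-itf})/t\to if$ in $\mathbb L^2$ and $nt\to\infty$, we also have
\[
\|(I-P)g_n-f\operatorname{Re}u_n\|\to0.
\]
Along a subsequence, $\mu(\operatorname{Re}u_n)\to a\ge1/2$. As $\|(I-P)u_n\|\to0$, relation (\ref{erg}) shows that $(I-P)g_n\to af$ weakly along it. By Mazur's lemma there are convex combinations $\tilde g_k$ of the $g_n$ with $(I-P)\tilde g_k\to af$ in norm. They still satisfy $\|d(\tilde g_k)\|\le2/\tau$. Hence $\sigma^2(f)\le16/\tau^2$. $\square$

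\medskip

The following lemma is the main step. Its hypothesis concerns only a subsequence of times and gives no direct information on the sums at other times.

\begin{lemma}
\label{sparse}Assume (W) and let $f\in\mathbb L_0^2(\mu)$. If $E\exp(i\tau S_n/\sqrt n)$ does not tend to $0$ for some $\tau>0$, then $S_n/\sqrt n$ is stochastically bounded.
\end{lemma}

\noindent\textbf{Proof.} We use the notation (\ref{vj}). Throughout, $n$ runs through a subsequence on which $\|v_n\|^2\ge\kappa>0$.

\medskip

\textbf{Step 1. Fourier transform in time.} For $\theta\in\{2\pi l/n:0\le l<n\}$ define
\[
V_\theta=\frac1n\sum\nolimits_{j=0}^{n-1}e^{-ij\theta}v_j.
\]
By Parseval's identity $\sum_\theta|V_\theta|^2=n^{-1}\sum_{j<n}|v_j|^2$. This function is at most $1$ and has mean at least $\kappa$.

By the Markov property $E(e^{itS_m}v_j(\xi_m)|\xi_0)=v_{j+m}(\xi_0)$, so
\[
E|e^{itS_m}v_j(\xi_m)-v_{j+m}(\xi_0)|^2=\|v_j\|^2-\|v_{j+m}\|^2.
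\]
Let $m\le n$. The sum of these terms over $0\le j<n-m$ telescopes and is at most $m$. For the remaining $m$ values of $j<n$, replace $v_{j+m}$ by $v_{j+m-n}$ and bound each term by $4$. The cyclic shift by $m$ multiplies $V_\theta$ by $e^{im\theta}$. Hence Parseval's identity gives
\begin{equation}
E\sum\nolimits_\theta\big|e^{i(tS_m-m\theta)}V_\theta(\xi_m)-V_\theta(\xi_0)\big|^2\le\frac{5m}{n}. \label{fourier}
\end{equation}

\textbf{Step 2. A limiting measure on directions.} By Dirichlet's approximation theorem, for each $\theta$ there are an integer $1\le q_\theta\le n^{1/4}$ and a real number $\gamma_\theta\equiv q_\theta\theta\pmod{2\pi}$ with $|\gamma_\theta|\le2\pi n^{-1/4}$. Write
\[
(q_\theta t,\gamma_\theta)=r_\theta(\alpha_\theta,\beta_\theta),\qquad0<r_\theta\le(\tau+2\pi)n^{-1/4},
\]
where $(\alpha_\theta,\beta_\theta)$ lies on the half circle $D=\{\alpha^2+\beta^2=1,\ \alpha\ge0\}$. After passing to a further subsequence, the measures $\sum_\theta\|V_\theta\|^2\delta_{(\alpha_\theta,\beta_\theta)}$ converge weakly to a measure $\nu$ on $D$ with $\nu(D)\ge\kappa$.

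For $b$ continuous on $D$, let $h_n=\sum_\theta b(\alpha_\theta,\beta_\theta)|V_\theta|^2$. By the Cauchy--Schwarz inequality and (\ref{fourier}) with $m=1$,
\[
\|\Delta_1h_n\|^2\le4\|b\|_\infty^2\,E\sum\nolimits_\theta\big(|V_\theta(\xi_1)|-|V_\theta(\xi_0)|\big)^2\le20\|b\|_\infty^2/n.
\]
So (\ref{erg}) applies to $h_n$. Consequently, for fixed $m$ and any bounded continuous $\Phi$ on $\mathbb R\times D$,
\begin{equation}
E\sum\nolimits_\theta|V_\theta(\xi_0)|^2\,\Phi(S_m,\alpha_\theta,\beta_\theta)\to\int_DE\,\Phi(S_m,\alpha,\beta)\,d\nu. \label{indep}
\end{equation}
Indeed, (\ref{erg}) gives this for products $\Phi_1(y)b(\alpha,\beta)$. The general case follows by truncating in $y$ and using the Stone--Weierstrass theorem.

\medskip

\textbf{Step 3. Raising the phases to high powers.} Fix $s>0$ and $m\ge1$. Take $n\ge m$ so large that all $r_\theta\le s$, and put
\[
k_\theta=\lfloor s/r_\theta\rfloor q_\theta,\qquad s_\theta=\lfloor s/r_\theta\rfloor r_\theta.
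\]
Then $k_\theta t=s_\theta\alpha_\theta\le s$ and $k_\theta\theta\equiv s_\theta\beta_\theta\pmod{2\pi}$. Also $s_\theta\to s$ uniformly in $\theta$.

For an integer $k\ge1$ and $z\in\mathbb C$, let $z^{[k]}=|z|(z/|z|)^k$, with $0^{[k]}=0$. This map is $k$-Lipschitz. Indeed, if $\phi$ is the angle between $z$ and $w$, then
\[
|z^{[k]}-w^{[k]}|^2=(|z|-|w|)^2+|z||w|\,|e^{ik\phi}-1|^2\le k^2|z-w|^2.
\]
Define $H=(H_\theta):\mathcal X\to\mathbb C^n$ by $H_\theta=V_\theta^{[k_\theta]}$, so that $|H|\le1$. Put
\[
\chi_{\theta,m}=\exp\big(is_\theta(\alpha_\theta S_m-\beta_\theta m)\big).
\]
Apply $z\mapsto z^{[k_\theta]}$ to both terms of each difference in (\ref{fourier}). Since $k_\theta\le s/t$, we obtain
\[
E\sum\nolimits_\theta|\chi_{\theta,m}H_\theta(\xi_m)-H_\theta(\xi_0)|^2\le\frac{s^2}{t^2}\cdot\frac{5m}n=\frac{5ms^2}{\tau^2}.
\]
Let $A_m=E\sum_\theta|V_\theta(\xi_0)|^2|\chi_{\theta,m}-1|^2$. By the triangle inequality,
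\begin{equation}
\big|A_m^{1/2}-\|\Delta_mH\|\big|\le\sqrt{5ms^2}/\tau. \label{compare}
\end{equation}
The function $H$ does not depend on $m$, and $A_1\le s^2(1+\|f\|^2)$. So (\ref{compare}) with $m=1$ gives $\cE(H)\le cs^2$, where $c$ depends only on $\tau$ and $\|f\|$. Lemma \ref{gauss} and $|H|\le1$ now yield $\|\Delta_mH\|^2\le4\omega(cms^2)$. Using (\ref{compare}) again,
\[
A_m\le\omega_1(ms^2),\qquad\text{where }\ \omega_1(x)=8\omega(cx)+10x/\tau^2.
\]
Let $n\to\infty$. By (\ref{indep}) and the uniform convergence of $s_\theta$, for all $s>0$ and $m\ge1$,
\begin{equation}
\int_DE\big|e^{is(\alpha S_m-\beta m)}-1\big|^2d\nu\le\omega_1(ms^2). \label{key}
\end{equation}

\textbf{Step 4. Conclusion.} Take $s=1/m$ in (\ref{key}) and let $m\to\infty$. By the ergodic theorem $S_m/m\to0$, so $\int_D|e^{-i\beta}-1|^2d\nu=0$. As $|\beta|\le1$, the measure $\nu$ is concentrated at $(\alpha,\beta)=(1,0)$. Now take $s=u/\sqrt m$ with $u>0$. We get
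\[
\sup\nolimits_mE\big|e^{iuS_m/\sqrt m}-1\big|^2\le\omega_1(u^2)/\kappa.
\]
The characteristic functions of $S_m/\sqrt m$ are therefore equicontinuous at $0$, which implies stochastic boundedness. $\square$

\medskip

The last lemma is a gliding hump construction. It gives necessity in all three theorems.

\begin{lemma}
\label{hump}Let $\varepsilon>0$ and $0<\eta<\sqrt\varepsilon$. Suppose that $h_k\in\mathbb L^2(\mu)$, $\cE(h_k)\to0$ and $\cE_{n_k}(h_k)\ge\varepsilon n_k$. After passing to a subsequence of $(h_k,n_k)$, the series $f=\sum_{k\ge1}(I-P)h_k$ converges in $\mathbb L_0^2(\mu)$, and there are integers $1=m_0<n_1<m_1<n_2<\cdots$ such that
\[
\|S_{m_k}\|\le2\eta\sqrt{m_k},\qquad\|S_n+\Delta_nh_k\|\le2\eta\sqrt n\quad\text{for }m_{k-1}\le n\le m_k.
\]
If moreover $\cE_*(h_k)\le1$ for all $k$, then $f$ satisfies (\ref{var}).
\end{lemma}

\noindent\textbf{Proof.} Given $m_{k-1}$, choose the next term $h_k$ with $\sqrt{2m_{k-1}\cE(h_k)}\le\eta2^{-k}$. Then choose $m_k>m_{k-1}$ with $2\|h_k\|\le\eta2^{-k}\sqrt{m_k}$. By (\ref{triv}),
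\[
\|\Delta_nh_k\|\le\eta2^{-k}\sqrt n\quad\text{unless }m_{k-1}<n<m_k.
\]
In particular $m_{k-1}<n_k<m_k$. By (\ref{pyth}), both $\|(I-P)h_k\|$ and $\|d(h_k)\|$ are at most $\eta2^{-k}$. So the series converges, and by (\ref{dec})
\[
S_n=\sum\nolimits_kM_n(h_k)-\sum\nolimits_k\Delta_nh_k,
\]
where the first sum has norm at most $\eta\sqrt n$. The two estimates follow. If $\cE_*(h_k)\le1$, the second one gives $\|S_n\|\le(\sqrt2+2\eta)\sqrt n$ for all $n$. $\square$

\proofof{Theorem \ref{ThW}}

Assume (W). Suppose first that $\sigma^2(f)<\infty$. Choose $g_k$ with $(I-P)g_k\to f$ and $\|d(g_k)\|^2\to\sigma^2(f)$. By (\ref{sigma}),
\[
\liminf_{k,l\to\infty}\|d((g_k+g_l)/2)\|^2\ge\sigma^2(f).
\]
The parallelogram law then shows that $(d(g_k))$ is a Cauchy sequence. Lemma \ref{mart}(ii) gives the martingale approximation and the CLT with variance $\sigma^2(f)$.

Suppose next that $\sigma^2(f)=\infty$. By Lemmas \ref{tight} and \ref{sparse}, $E\exp(i\tau S_n/\sqrt n)\to0$ for every $\tau\ne0$. The inequality of Esseen (1966) states that, for an absolute constant $c$ and any random variable $Y$,
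\[
\sup\nolimits_x\mathbb P(|Y-x|\le K)\le cK\int_{-1/K}^{1/K}|Ee^{i\tau Y}|\,d\tau.
\]
Dominated convergence now gives (\ref{escape}). Thus (a) implies (b), (c) and the additional assertions.

Conversely, suppose that (W) fails. Then there are $\varepsilon\in(0,1)$, integers $n_k$ and functions $g_k$ with $\|g_k\|_\infty=1$ such that
\begin{equation}
\cE_{n_k}(g_k)>kn_k\,\cE(g_k)+\varepsilon. \label{fail}
\end{equation}
The left side is at most $2$. So $h_k=\sqrt{n_k}\,g_k$ satisfies $\cE(h_k)\le2/k$ and $\cE_{n_k}(h_k)\ge\varepsilon n_k$. Let $f$ be given by Lemma \ref{hump} with $\eta=\varepsilon/10$. The variable $Z_k=\Delta_{n_k}g_k$ satisfies $|Z_k|\le2$, $E(Z_k^2)\ge2\varepsilon$ and $\|S_{n_k}/\sqrt{n_k}+Z_k\|\le\varepsilon/5$. Since $\cos z\le1-z^2/3$ on $[-2,2]$,
\begin{equation}
E\cos\frac{S_{n_k}}{\sqrt{n_k}}\le1-\frac{7\varepsilon}{15},\qquad\text{while}\qquad E\cos\frac{S_{m_k}}{\sqrt{m_k}}\ge1-\frac\varepsilon5. \label{osc}
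\end{equation}
So (c) fails and $S_n/\sqrt n$ has no limit in distribution. As $S_{m_k}/\sqrt{m_k}$ is bounded in $\mathbb L^2$, (b) fails too. $\square$

\proofof{Theorem \ref{ThM}}

Assume (M). If $\sigma^2(f)<\infty$, apply Lemma \ref{mart}(i) to the sequence $(g_k)$ chosen at the start of the previous proof. We obtain the CLT and $E(S_n^2)/n\to\sigma^2(f)$. If $\sigma^2(f)=\infty$, then (\ref{escape}) holds, so the CLT fails and $E(S_n^2)/n\to\infty$. This proves (c), (d) and the last assertion. Each of (c) and (d) implies (b).

If (M) fails, there are $h_k$ with $\cE_*(h_k)=1$ and $\cE(h_k)\to0$. Choose $n_k$ with $\cE_{n_k}(h_k)\ge n_k/2$, and apply Lemma \ref{hump} with $\varepsilon=1/2$ and $\eta=1/10$. The resulting $f$ satisfies (\ref{var}), while
\[
\|S_{m_k}\|\le\tfrac15\sqrt{m_k},\qquad\|S_{n_k}\|\ge\tfrac45\sqrt{n_k}.
\]
So (b) fails. $\square$

\proofof{Theorem \ref{ThB}}

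Assume (W$^*$), and let $\|S_n\|\le K\sqrt n$ for all $n$. Then $\|\sum_{i<j}P^if\|=\|E(S_j|\xi_0)\|\le K\sqrt j$. Put
\[
g_n=\frac1n\sum_{j=1}^n\sum_{i=0}^{j-1}P^if,\qquad r_n=\frac1n\sum_{j=1}^nP^jf.
\]
We have $(I-P)g_n=f-r_n$, $\|g_n\|\le K\sqrt n$ and $\|r_n\|\le K/\sqrt n$. Also $2\langle f,g_n\rangle=E(S_n^2)/n+\|f\|^2\le2K^2$. Hence
\[
\cE(g_n)=\langle f-r_n,g_n\rangle\le2K^2,\qquad\|d(g_n)\|\le2K.
\]
For $m\le n$, (\ref{dec}) gives
\[
\|\Delta_mg_n\|\le\|M_m(g_n)\|+\|S_m(f)\|+m\|r_n\|\le4K\sqrt m.
\]
For $m>n$ we have $\|\Delta_mg_n\|\le2\|g_n\|\le2K\sqrt m$. So $\cE_*(g_n)\le8K^2$.

By weak compactness and Mazur's lemma, there are convex combinations $\tilde g_k$ of $\{g_n:n\ge k\}$ such that $d(\tilde g_k)$ converges in $\mathbb L^2$. They satisfy $(I-P)\tilde g_k\to f$ and, by convexity, $\cE_*(\tilde g_k)\le8K^2$. Lemma \ref{mart}(iii) gives (c), which implies (b).

If (W$^*$) fails, we normalize the violating functions by $\|g_k\|_\infty^2+n_k\cE_*(g_k)=1$. Then $\|g_k\|_\infty\le1$ and (\ref{fail}) holds, so we obtain (\ref{osc}) as before. Now $h_k=\sqrt{n_k}\,g_k$ also satisfies $\cE_*(h_k)\le1$. Hence $f$ satisfies (\ref{var}), and (b) fails. $\square$

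\bigskip

For Proposition \ref{classes} we need a form of the resolvent estimate of Kipnis and Varadhan (1986).

\begin{lemma}
\label{resolvent}Let $g\in\mathbb L^2(\mu)$ and $n\ge1$. Suppose that
\[
|\langle(I-P)g,u\rangle|\le b\big(\cE(u)+\|u\|^2/n\big)^{1/2}\quad\text{for all }u\in\mathbb L^2(\mu).
\]
Then $\|\Delta_ng\|\le\sqrt n\,\big(4b+\sqrt{2\cE(g)}\big)$.
\end{lemma}

\noindent\textbf{Proof.} Let $u$ solve $u/n+(I-P)u=(I-P)g$. Taking the inner product with $u$ gives $\cE(u)+\|u\|^2/n\le b^2$. By (\ref{dec}),
\[
M_n(g)-\Delta_ng=S_n(u)/n+M_n(u)-\Delta_nu.
\]
The right side has norm at most $3\|u\|+\sqrt{2n\cE(u)}\le4b\sqrt n$, and $\|M_n(g)\|\le\sqrt{2n\cE(g)}$. $\square$

\proofof{Proposition \ref{classes}}

(i) Let $a_m$ be the supremum of $m^{-1}\sum_{j=1}^m\langle g,P^jg\rangle$ over centered $g$ with $|g|\le1$. For a Harris chain $m^{-1}\sum_{j=1}^mP^j(x,\cdot)\to\mu$ in total variation, so $a_m\to0$. For a strongly mixing chain with coefficients $\alpha(j)$ we have $|\langle g,P^jg\rangle|\le4\alpha(j)$ for such $g$, so again $a_m\to0$.

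Now let $g$ be bounded and $\bar g=g-\mu(g)$. Average the identity $\|\bar g\|^2=\cE_j(g)+\langle\bar g,P^j\bar g\rangle$ over $1\le j\le m$ and use (\ref{triv}). We get
\[
\cE_n(g)\le2\|\bar g\|^2\le2m^2\cE(g)+8a_m\|g\|_\infty^2,
\]
which gives (W).

\medskip

(ii) Apply Lemma \ref{resolvent} with $b=K\cE(g)^{1/2}$.

\medskip

(iii) Consider the renewal chain on $\{0,1,\dots\}$ which moves from $i\ge1$ to $i-1$, and from $0$ to $i$ with probability proportional to $(i+1)^{-3}$. It satisfies (W) by (i), and $\mu(i)$ is of order $(i+1)^{-2}$. For $g(i)=(1-|i-N^2|/N)^+$ we have $\cE(g)=O(N^{-5})$. Started in the support of $g$, the chain is outside it after $2N$ steps when $N\ge3$. So $\cE_{2N}(g)\ge\|g\|^2/2\ge cN^{-3}$, and (M) fails.

\medskip

(iv) \emph{The chain.} For each $N\ge3$ take the rooted ternary tree of depth $N$. Label its vertices $v=0,1,\dots,L_N$ in depth-first order, so that the root is $0$ and each vertex is followed immediately by all its descendants. Let $v^-$ be the parent of $v$, and let $\ell(v)$ be the distance from $v$ to the leaves. The states are a point $o$ and the triples $(N,v,j)$ with $1\le v\le L_N$ and $j\in\mathbb Z/N\mathbb Z$. We agree that $(N,0,j)=o$. Put
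\[
\mu(o)=1/2,\qquad\mu(N,v,j)=\varepsilon_N2^{N+v},
\]
with $\varepsilon_N>0$ chosen so that the total mass is $1$.

Define a flow $J$ as follows. It equals $\varepsilon_N2^{\ell(v)}$ in both directions between $(N,v,j)$ and $(N,v^-,j)$, and $\varepsilon_N$ from $(N,v,j)$ to $(N,v,j+1)$. It vanishes on all other pairs. At each state the inflow equals the outflow and does not exceed the mass. So $P(x,y)=J(x,y)/\mu(x)$ for $y\ne x$ defines an irreducible chain with invariant law $\mu$.

For fixed $N$ write $g_v=(g(N,v,j))_j\in\mathbb R^N$, and let $\partial$ be the cyclic forward difference in $j$. Then
\begin{equation}
\langle(I-P)g,u\rangle=\sum_N\varepsilon_N\sum_{v\ge1}\Big[2^{\ell(v)}(g_v-g_{v^-})\cdot(u_v-u_{v^-})-\partial g_v\cdot u_v\Big]. \label{form}
\end{equation}
In particular $\cE(g)=\sum_N\varepsilon_N\big(D_N+\frac12\sum_v|\partial g_v|^2\big)$, where $D_N=\sum_{v\ge1}2^{\ell(v)}|g_v-g_{v^-}|^2$.

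\emph{Condition (S) fails.} Fix $N$. Let $g=\cos(2\pi j/N)$ and $u=\sin(2\pi j/N)$ on the states $(N,v,j)$ with $v\ge1$, and let both vanish elsewhere. Then $\cE(g)$ and $\cE(u)$ are at most $C\varepsilon_N(N2^N+3^N/N)$, whereas
\[
\langle(I-P)g,u\rangle=\varepsilon_NL_N\frac N2\sin\frac{2\pi}N\ge c\,\varepsilon_N3^N.
\]
Letting $N\to\infty$ contradicts (S).

\emph{Condition (M) holds.} We may assume $g(o)=0$. Summing over $w=v$ and the ancestors $w\ne0$ of $v$, we have
\[
2^{\ell(v)/2}|g_v|\le\sum\nolimits_w2^{-(\ell(w)-\ell(v))/2}\;2^{\ell(w)/2}|g_w-g_{w^-}|.
\]
By Young's convolution inequality, on any path $\gamma$ from a vertex to the root,
\begin{equation}
\sum\nolimits_{v\in\gamma}2^{\ell(v)}|g_v|^2\le12D_N. \label{hardy}
\end{equation}
Given $n$, let $k_N$ be the least positive integer with $2^{N+k_N}\ge n$. Define $g'$ by $g'_v=g_v$ for $v\ge k_N$ and $g'_v=0$ otherwise. By (\ref{hardy}), $|g_v|^2\le12D_N$ for every $v$, so
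\[
\|g-g'\|^2\le\sum\nolimits_N\varepsilon_N\,2n\cdot12D_N\le24n\,\cE(g).
\]
The only terms of $\cE(g')$ which can exceed those of $\cE(g)$ come from tree edges with $v^-<k_N\le v$. For such an edge, the depth-first order makes $v^-$ an ancestor of the vertex $k_N$. Each vertex has at most three children, and $|g_v|^2\le2|g_v-g_{v^-}|^2+2|g_{v^-}|^2$. So (\ref{hardy}) gives $\cE(g')\le C\cE(g)$ with an absolute constant $C$.

Finally, $\mu(N,v,j)\ge\varepsilon_Nn$ for $v\ge k_N$. Hence (\ref{form}) yields
\[
|\langle(I-P)g',u\rangle|\le\cE(g')^{1/2}\cE(u)^{1/2}+(2\cE(g'))^{1/2}\|u\|/\sqrt n.
\]
By Lemma \ref{resolvent}, $\|\Delta_ng\|\le\|\Delta_ng'\|+2\|g-g'\|\le C'\sqrt{n\cE(g)}$, which is (M). $\square$

\bigskip

The next lemma says that motion at a steady speed is incompatible with (W$^*$).

\begin{lemma}
\label{ballistic}Suppose that for infinitely many $n$ there is a complex function $\psi_n$ with $|\psi_n|\le1$, $\cE(\psi_n)\le K^2/n^2$ and $\cE_n(\psi_n)\ge c$, where $K,c>0$ are constants. Then (W$^*$) fails.
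\end{lemma}

\noindent\textbf{Proof.} By (\ref{triv}), $\cE_m(\psi_n)\le\min(2,K^2m^2/n^2)\le2Km/n$ for all $m$. If (W$^*$) held, its application to the real and imaginary parts would give $c\le C_\varepsilon K^2/n+(2+4K)\varepsilon$. This is false for small $\varepsilon$ and large $n$. $\square$

\medskip

The symmetric part of the form $\langle(I-P)g,h\rangle$ obeys the Cauchy--Schwarz inequality. So (S) is equivalent to
\begin{equation}
\sup\big\{|\langle Pg,h\rangle-\langle g,Ph\rangle|:\ \cE(g)\le1,\ \cE(h)\le1\big\}<\infty. \label{anti}
\end{equation}

\proofof{Theorem \ref{ThProd}}

In this proof all notation refers to $Q$. It is enough to show that (W$^*$) fails when (S) fails. Fix $n$ and put $s=\pi/n$.

Since (\ref{anti}) fails, for every $K$ there is a centered complex function $\varphi$ of norm $1$, a multiple of some $g\pm ih$, such that
\[
z=E\big(\varphi(\xi_1)\overline{\varphi(\xi_0)}\big)=1-a+ib,\qquad b>Ka\ge0.
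\]
As $|z|\le1$, we have $b^2\le2a$, and so $b\le2/K$. With $k=\lfloor s/b\rfloor$ it follows that $z^k\to e^{is}$ as $K\to\infty$.

After relabelling the coordinates, $Q$ consists of infinitely many independent copies of itself. Let $\Phi$ be the product of $k$ independent copies of $\varphi$. It is centered and has norm $1$. If $K$ is large enough,
\begin{equation}
\|\Phi(\xi_1)-e^{is}\Phi(\xi_0)\|^2=2-2\operatorname{Re}(e^{-is}z^k)\le n^{-4}. \label{eigen}
\end{equation}
Let $\Psi$ be the sum of $N$ independent copies of $\Phi$, divided by $\sqrt N$. The bound (\ref{eigen}) holds for $\Psi$ as well. As $N\to\infty$, $\Psi$ converges in law to a centered Gaussian vector $G$ in the plane with $E|G|^2=1$, and hence $E|G|^4\le3$. The Paley--Zygmund inequality gives $E(1\wedge|G|^2)\ge1/24$. So for large $N$ the function
\[
\psi_n=\Psi/\max(1,|\Psi|)
\]
has norm at least $1/5$. Projection onto the unit disc is $1$-Lipschitz and commutes with rotations, so $\psi_n$ also satisfies the bound (\ref{eigen}). Therefore
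\[
\|\Delta_1\psi_n\|\le\pi/n+n^{-2},\qquad\|\psi_n(\xi_n)+\psi_n(\xi_0)\|\le1/n.
\]
The second inequality gives $\|\Delta_n\psi_n\|\ge2/5-1/n$, and Lemma \ref{ballistic} applies.

The last assertion follows from Theorem \ref{ThB}, because (S) for $Q$ implies (S) for $P$. $\square$

\proofof{Proposition \ref{tail}}

Let $n_k=2^k$ and $\mathcal X=\prod_{k\ge2}\mathbb Z/n_k\mathbb Z$, with Haar measure. At each step every coordinate, independently, increases by $0$ or $1$ with probability $1/2$ each.

Any finite set of coordinates forms a finite irreducible aperiodic chain, independent of the other coordinates. Hence $E(Y|\xi_j,\ |j|\ge n)\to E(Y)$ whenever $Y$ depends on finitely many coordinates at finitely many times. Such variables are dense in $\mathbb L^2$, so $\mathcal T$ is trivial. In particular the chain is ergodic.

Put $g_k(x)=\cos(2\pi x_k/n_k)$ and $h_k=\sqrt{n_k}\,g_k$. Then
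\[
\cE(h_k)\le2\pi^2/n_k,\qquad\cE_{n_k}(g_k)=\tfrac12\big(1+\cos^{n_k}(\pi/n_k)\big)\ge\tfrac12.
\]
As in the proof of Theorem \ref{ThW}, Lemma \ref{hump} gives a set $\Lambda$ of indices such that $f=\sum_{k\in\Lambda}(I-P)h_k$ satisfies (\ref{osc}) with $\varepsilon=1/2$. So $S_n/\sqrt n$ does not converge in distribution. Moreover, almost surely,
\[
\sum\nolimits_k|\Delta_nh_k|\le2\pi\sqrt n\sum\nolimits_k\min\big(\sqrt{n/n_k},\sqrt{n_k/n}\big)\le C\sqrt n.
\]
The case $n=1$ shows that $f$ is bounded and that the martingale $M_n=\sum_{k\in\Lambda}M_n(h_k)$ has bounded differences. Since $|S_n-M_n|\le C\sqrt n$, Burkholder's inequality gives $E(S_n^4)=O(n^2)$. $\square$

\proofof{Proposition \ref{groups}}

Let $A$ be the support of $p$ and $U_ag(x)=g(ax)$. Let $\cE(g),\cE(h)\le1$. Since $A$ generates $\Gamma$, for each $a\in\Gamma$ the norms $\|(U_a-I)g\|$ and $\|(U_a-I)h\|$ are bounded by a constant independent of $g$ and $h$. Put $w(a)=\langle U_ag,h\rangle-\langle g,U_ah\rangle$. Then $w(a^{-1})=-w(a)$ and
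\[
w(ab)-w(a)-w(b)=\langle(U_a-I)g,(U_{b^{-1}}-I)h\rangle-\langle(U_{b^{-1}}-I)g,(U_a-I)h\rangle.
\]
For fixed $a$ and $b$ this is bounded independently of $g$ and $h$.

Let $r$ be a word in the elements of $A$ and their inverses which equals the identity of $\Gamma$. Let $e_r\in\mathbb R^A$ be its vector of exponent sums. Iterating the last identity gives $|\sum_{a\in A}e_r(a)w(a)|\le C_r$. A vector of $\mathbb R^A$ is orthogonal to all the $e_r$ exactly when it extends to a homomorphism $\Gamma\to\mathbb R$. So a centered $p$ is a linear combination of finitely many $e_r$. Hence $|\sum_ap(a)w(a)|\le C$, which is (\ref{anti}).

Now let $\Gamma$ be amenable and act freely, and suppose that $p$ is not centered. Choose a homomorphism $\chi$ with $\sum_ap(a)\chi(a)=1$. By Ornstein and Weiss (1980), the orbit relation is, up to a null set, an increasing union of Borel equivalence relations with finite classes. Take one of them and select measurably a point $x_0$ in each class. Put $u(ax_0)=\chi(a)$ when $ax_0$ is in the class of $x_0$; this is well defined by freeness. Given $n$, by taking the relation large enough we ensure that
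\[
u(ax)-u(x)=\chi(a)\quad\text{for all }a\in A,
\]
outside a set of measure at most $n^{-2}$. Then $\psi_n=\exp(i\pi u/n)$ satisfies $\cE(\psi_n)=O(n^{-2})$. By the law of large numbers $\psi_n(\xi_n)/\psi_n(\xi_0)\to-1$ in probability. By Lemma \ref{ballistic}, (W$^*$) fails. $\square$

\proofof{Proposition \ref{env}}

Let $g$ be bounded, and put $|\nabla g|(x)=\sum_{|e|=1}|g(T_ex)-g(x)|$. Let $g^\#(x)$ be the supremum of the averages of $|\nabla g|(T_yx)$ over the cubes $y\in[-r,r]^d\cap\mathbb Z^d$, $r\ge0$. By Wiener's maximal ergodic inequality in $\mathbb L^2$ and the lower bound on the $p_e$,
\[
\|g^\#\|^2\le C\big\||\nabla g|\big\|^2\le C'\cE(g).
\]
We use the lattice form of a standard pointwise inequality (see Haj\l asz, 1996):
\[
|g(T_zx)-g(x)|\le C|z|\big(g^\#(x)+g^\#(T_zx)\big).
\]
To check it, use the $\ell^1$ Poincar\'e inequality on cubes. The averages of $y\mapsto g(T_yx)$ over the cubes of radii $r$ and $2r+1$ about $0$ differ by at most $C(r+1)g^\#(x)$. The same holds about $z$, with $g^\#(T_zx)$. For $r$ of order $|z|$, the averages about $0$ and about $z$ differ by at most $C|z|g^\#(x)$. Summing over the scales gives the inequality.

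Both $\xi_0$ and $\xi_n=T_{Y_n}\xi_0$ have law $\mu$. Therefore, for every $R>0$,
\[
\cE_n(g)\le C''R^2n\,\cE(g)+2\|g\|_\infty^2\,\mathbb P(|Y_n|>R\sqrt n).
\]
Stochastic boundedness of $Y_n/\sqrt n$ now gives (W). $\square$

\end{document}
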